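\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\mb}{\mathbf}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\OO{\mathcal{O}}
\def\mm{\mathfrak{m}}

\title[The multiplicity bound for sparse systems]{A short proof of the multiplicity bound for non-degenerate sparse systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14B05, 14Q99, 52B20}

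\begin{document}

\begin{abstract}
Take $n$ polynomials in $n$ variables involving $n+m+1$ monomials in all, with an isolated common root in the complex torus. Under a non-degeneracy hypothesis, Bihan, Dickenstein and Forsg{\aa}rd bounded the multiplicity of this root by a mixed covolume, which is at most $(n+m)^n$. Their proof rests on the local version of Bernstein's theorem. We give a short proof of their full statement which avoids that theorem: we compare the system with a system of pure powers of the variables. The same comparison gives the smaller bound $(m+1)\cdots(m+n)$ that they conjectured. We also show in a few lines that their system supported on a cyclic polytope has a root of multiplicity exactly $\binom{n+m}{n}$.
\end{abstract}

\maketitle

\section{Introduction}

A univariate polynomial with $r+1$ non-zero terms vanishes to order at most $r$ at any point of $\C^*$, however large its degree. This observation goes back to Haj\'os~\cite{H}. Bihan, Dickenstein and Forsg{\aa}rd~\cite{BDF} extended it to non-degenerate systems in several variables. We show that their theorem follows from the univariate case by a short deformation argument.

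Let $\A=\{a_0,\dots,a_{n+m}\}\subset\Z^n$ be a set of $N=n+m+1$ points which affinely spans $\R^n$, and let $C=(c_{kj})\in\C^{n\times N}$ have rank $n$. These data define the sparse system
\begin{equation}\label{eq:f}
f_k(x)=\sum_{j=0}^{n+m}c_{kj}\,x^{a_j}=0,\qquad k=1,\dots,n,
\end{equation}
of dimension $n$ and codimension $m$. Let $\mu$ be the multiplicity of an isolated solution in $(\C^*)^n$. After multiplying by a monomial and rescaling the variables, we may suppose that $\A\subset\Z_{\ge0}^n$ and that the solution is $\mb 1=(1,\dots,1)$. Thus $\mu$ is the multiplicity at the origin of
\begin{equation}\label{eq:F}
F_k(x)=f_k(x+\mb 1)=0,\qquad k=1,\dots,n.
\end{equation}

Gabrielov~\cite{G} proved that $\mu\le 2^{\binom N2}(n+1)^N$, and Koiran and Skomra~\cite{KS} asked for a bound polynomial in $N$ when $n=2$. The main theorem of~\cite{BDF}, Theorem~3.9 there, gives such a bound for each fixed $n$ when~\eqref{eq:F} is convenient and non-degenerate (Definition~\ref{def:nd}). It states that
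\begin{equation}\label{eq:main}
\mu\ \le\ \Vol^\circ(\Gamma_1,\dots,\Gamma_n)\ \le\ \min(s_1\cdots s_n,\ t_1\cdots t_n).
\end{equation}
Here $s_k+1$ is the number of terms of $f_k$, and $t_\ell+1$ is the number of distinct $\ell$-th coordinates of the points of $\A$. The middle term is the mixed covolume of the simplices in Definition~\ref{def:rho}. In particular $\mu\le(n+m)^n$. The hypothesis cannot be dropped from~\eqref{eq:main}: see \cite[Example~3.17]{BDF}, or Mousseau's pair of trinomials with a root of multiplicity $5$ in~\cite{Mou}.

The proof in~\cite{BDF}, which is the only one we know of, starts from the local Bernstein theorem. This theorem identifies the multiplicity of a convenient non-degenerate system with the mixed covolume of its Newton polytopes (see~\cite{E,HJS,KK,M}), and it carries nearly all the difficulty. Proving it means computing the generic multiplicity for arbitrary Newton diagrams, which is done with toric geometry, mixed multiplicities of ideals or global root counts of Bernstein type.

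\medskip

Our point is that this computation is unnecessary. Select in each $F_k$ a pure power $G_k$ of a variable, using every variable once. The multiplicity of the monomial system $G$ is the product of the exponents. If $\mu$ were larger, then some root of $F+\tau G$ would move away from the origin as $\tau$ leaves $0$, and its leading coefficients would contradict non-degeneracy. This is Proposition~\ref{prop:key}. By Haj\'os' observation it gives $\mu\le s_1\cdots s_n$ and $\mu\le t_1\cdots t_n$ at once, with no convex geometry. The middle term of~\eqref{eq:main} is then handled by squeezing a matrix between matrices of rank one, and we obtain the full statement in Theorem~\ref{th:main}. Beyond basic algebra, we only use Rouch\'e's principle, the curve selection lemma and the monotonicity of mixed volumes.

The individual techniques are classical. Reading a solution of an initial system from the leading terms of an arc is Bernstein's idea~\cite{Be}. It is known that non-degenerate systems have minimal multiplicity for their Newton diagrams~\cite{BA,M}, and Proposition~\ref{prop:key} can also be deduced from that theory. The lower estimate in Lemma~\ref{lem:covol} is an application of Egerv\'ary's duality for the assignment problem~\cite{Eg}, and we include the standard shortest path proof of the latter. Lu~\cite[Lemma~3.4]{Lu} applies this duality in the same way to ordinary mixed volumes of coordinate simplices. Our contribution is to see that one comparison with a monomial system, proved directly, is all that~\eqref{eq:main} requires.

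\medskip

We also settle two questions left open in~\cite{BDF}. First, a greedy choice of the pure powers gives in Corollary~\ref{cor:rising} the inequality
\[
\mu\le(m+1)(m+2)\cdots(m+n),
\]
which was proved for $n=2$ and conjectured in general in \cite[Proposition~3.12 and Remark~3.13]{BDF}. Second, \cite[Theorem~7.4]{BDF} provides a system supported on the vertices of a cyclic polytope with $\mu\ge\binom{n+m}{n}$. Equality was proved there for $n=2$ and conjectured for all $n$. Theorem~\ref{th:cyclic} proves the equality directly, again without the local Bernstein theorem. We do not decide whether $\binom{n+m}{n}$ bounds $\mu$ for all convenient non-degenerate systems, as the authors of~\cite{BDF} expect.

\section{Multiplicities, arcs and mixed covolumes}\label{sec:tools}

In this section we fix the terminology and state the three standard facts that we use.

Let $\OO$ be the ring of convergent power series in $x_1,\dots,x_n$, with maximal ideal $\mm$. For $H=(H_1,\dots,H_n)\in\OO^n$, we write $(H)$ for the ideal generated by the $H_k$, and $\mult_0(H)=\dim_\C\OO/(H)$.

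\begin{definition}\label{def:nd}
Let $F=(F_1,\dots,F_n)$ be a polynomial system with an isolated solution at the origin of $\C^n$.
\begin{itemize}
\item $F$ is \emph{convenient} if each $F_k$ contains a pure power of each variable $x_\ell$. We then denote by $\beta_{k,\ell}\ge1$ the smallest exponent of such a power.
\item For $\epsilon\in\R^n_{>0}$, the \emph{initial form} $F_k^\epsilon$ is the sum of the terms $c_\alpha x^\alpha$ of $F_k$ with $\langle\epsilon,\alpha\rangle$ minimal. A convenient system is \emph{non-degenerate} at the origin if there are no $\epsilon\in\R^n_{>0}$ and $\xi\in(\C^*)^n$ with $F_1^\epsilon(\xi)=\dots=F_n^\epsilon(\xi)=0$.
\end{itemize}
\end{definition}

A polytope $P\subset\R^n_{\ge0}$ is convenient if it meets all the coordinate axes. Put $P^+=P+\R^n_{\ge0}$. The \emph{mixed covolume} $\Vol^\circ$ is the function of $n$ convenient polytopes which is symmetric, is multilinear for Minkowski combinations, and satisfies $\Vol^\circ(P,\dots,P)=n!\Vol(\R^n_{\ge0}\setminus P^+)$, where $\Vol$ is the Euclidean volume.

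\begin{itemize}
\item[(R)] \emph{Rouch\'e's principle} (\cite[\S5]{AGV}, \cite[Chapter~5, \S2]{GH}). Let $(x,\tau)\mapsto H_\tau(x)$ be a holomorphic map $\C^n\times\C\to\C^n$. Let $B$ be a closed ball centered at $\mb 0$ in which $\mb 0$ is the only zero of $H_0$. For small $|\tau|$, the map $H_\tau$ has finitely many zeros in $B$, and their multiplicities add up to $\mult_0(H_0)$.

\item[(C)] \emph{Curve selection} (\cite[Lemma~3.1]{Mi}). Let $Z\subset\C^n\times\C$ be an algebraic set, and suppose that the origin is a limit of points $(x,\tau)\in Z$ with $x\ne\mb 0$. Then $Z$ contains an arc $(x(z),\tau(z))$, given by convergent power series without constant terms, with $x(z)\not\equiv\mb 0$.

\item[(M)] \emph{Monotonicity.} If $P_k$ and $Q_k$ are convenient polytopes with $P_k^+\supset Q_k^+$ for all $k$, then $\Vol^\circ(P_1,\dots,P_n)\le\Vol^\circ(Q_1,\dots,Q_n)$.
\end{itemize}

\begin{remark}
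Fact (M) does not depend on any statement about multiplicities. It is the monotonicity under inclusion of the ordinary mixed volume $\MV$ \cite[\S5.1]{S}, seen through the usual truncation (compare~\cite{KT}). Indeed, for large $R$ put $P^R=P^+\cap\{\alpha_1+\dots+\alpha_n\le R\}$. The minimum of $\langle w,\cdot\rangle$ on $P^R$ equals its minimum on $P$ if $w\in\R^n_{\ge0}$, and equals $R\min_\ell w_\ell$ otherwise. So $P\mapsto P^R$ commutes with convex Minkowski combinations. Polarizing $n!\Vol(\R^n_{\ge0}\setminus P^+)=R^n-n!\Vol(P^R)$ gives
\[
\Vol^\circ(P_1,\dots,P_n)=R^n-\MV(P_1^R,\dots,P_n^R),
\]
with the normalization $\MV(K,\dots,K)=n!\Vol(K)$.
\end{remark}

\section{Upper bounds for the local multiplicity}\label{sec:bounds}

In this section we first bound the multiplicity of any convenient non-degenerate system by products of the numbers $\beta_{k,\ell}$. We then apply this to sparse systems in Theorem~\ref{th:main} and Corollary~\ref{cor:rising}.

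\subsection{Comparison with a monomial system}

The next statement takes the place of the local Bernstein theorem.

\begin{proposition}\label{prop:key}
Let $F$ be convenient and non-degenerate at the origin. For every permutation $\sigma$ of $\{1,\dots,n\}$,
\[
\mult_0(F)\le\prod_{k=1}^n\beta_{k,\sigma(k)}.
\]
\end{proposition}

\begin{proof}
Call the product $b$ and put $G_k=x_{\sigma(k)}^{\beta_{k,\sigma(k)}}$. The monomial $G_k$ occurs in $F_k$, and $\mult_0(G)=b$.

\smallskip
\emph{Step 1: $\mult_0(F+\tau G)\le b$ for all but finitely many $\tau\in\C$.}
This is the usual semicontinuity. Let $E=\OO/\mm^{b+1}$. For a system $H$, the linear map $M_H:E^n\to E$, $(h_k)\mapsto\sum_k h_kH_k$, has cokernel $\OO/((H)+\mm^{b+1})$. A non-zero minor of $M_G$ is the leading coefficient in $\tau$ of the same minor of $M_F+\tau M_G$. Hence, for all but finitely many $\tau$, the ideal $I=(F+\tau G)$ satisfies $\dim\OO/(I+\mm^{b+1})\le b$. One of the $b+1$ inclusions $I+\mm^j\supset I+\mm^{j+1}$, $0\le j\le b$, is then an equality. Nakayama's lemma gives $\mm^j\subset I$, and so $\dim\OO/I\le b$.

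\smallskip
\emph{Step 2: if $\mult_0(F)>b$, a root leaves the origin.}
Suppose that $\mult_0(F)>b$. By (R) and Step~1, any small ball around $\mb 0$ contains a non-zero root of $F+\tau G$ for all sufficiently small $\tau\ne0$. By (C), there are power series $x(z)\not\equiv\mb 0$ and $\tau(z)$ without constant terms such that
\begin{equation}\label{eq:arc}
F_k(x(z))+\tau(z)\,G_k(x(z))=0,\qquad k=1,\dots,n.
\end{equation}

\smallskip
\emph{Step 3: the leading coefficients of this root solve an initial system.}
Pick a coordinate $x_i(z)\not\equiv0$, let $\epsilon_i$ be its order, and fix an integer $L>\epsilon_i\max_k\beta_{k,i}$. Replace each identically zero coordinate of $x(z)$ by $z^L$. Then~\eqref{eq:arc} still holds modulo $z^L$, and now
\[
x_\ell(z)=\xi_\ell z^{\epsilon_\ell}+\cdots\quad(\ell=1,\dots,n),\qquad\text{with }\xi\in(\C^*)^n,\ \epsilon\in\Z^n_{>0}.
\]
Let $d_k$ be the minimum of $\langle\epsilon,\alpha\rangle$ over the monomials $x^\alpha$ of $F_k$. Then $d_k\le\epsilon_i\beta_{k,i}<L$, and the coefficient of $z^{d_k}$ in $F_k(x(z))$ is $F_k^\epsilon(\xi)$. The series $\tau(z)G_k(x(z))$ has order greater than $d_k$, because $G_k$ is a monomial of $F_k$ and $\tau(0)=0$. Therefore $F_k^\epsilon(\xi)=0$ for all $k$, which contradicts non-degeneracy.
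\end{proof}

\begin{example}
The moving root can be observed in a degenerate system. Take $F=(x_1+x_2,\ x_1+x_2+x_2^2)$ and $G=(x_1,x_2)$, so that $\mult_0(F)=2$ and $b=1$. Besides the origin, $F+\tau G$ has the root $(2\tau+\cdots,\,-2\tau+\cdots)$. The point $\xi=(2,-2)$ is a zero of $x_1+x_2$, which is the initial form of both equations for $\epsilon=(1,1)$.
\end{example}

\subsection{The bound for sparse systems}

We return to the system~\eqref{eq:f}. We write $a_{\ell j}$ for the $\ell$-th coordinate of $a_j$, and $e_1,\dots,e_n$ for the standard basis of $\R^n$. The following quantities are those of \cite[Section~3.2]{BDF}.

\begin{definition}\label{def:rho}
For $k,\ell\in\{1,\dots,n\}$, let
\[
f_{k,\ell}(y)=\sum_{j=0}^{n+m}c_{kj}\,y^{a_{\ell j}}
\]
be obtained from $f_k$ by setting $x_\ell=y$ and the other variables equal to $1$. Let $\rho_{k,\ell}+1$ be its number of non-zero terms, once equal powers of $y$ are collected. Let $s_k+1$ be the number of non-zero terms of $f_k$, and let $t_\ell+1$ be the number of distinct values among $a_{\ell 0},\dots,a_{\ell,n+m}$. Finally, put
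\[
\Gamma_k=\conv\{\rho_{k,1}e_1,\dots,\rho_{k,n}e_n\}.
\]
\end{definition}

\begin{lemma}[Haj\'os]\label{lem:hajos}
A polynomial $g\in\C[y]$ with exactly $r+1\ge1$ non-zero terms vanishes at $y=1$ to order at most $r$.
\end{lemma}

\begin{proof}
This is clear for $r=0$. For $r>0$, divide $g$ by its lowest power of $y$ and differentiate. Exactly one term disappears and the order at $1$ drops by at most one, so we conclude by induction.
\end{proof}

The simplices $\Gamma_k$ make sense for any $n\times n$ matrix $\rho=(\rho_{k,\ell})$ with positive real entries. We abbreviate $V(\rho)=\Vol^\circ(\Gamma_1,\dots,\Gamma_n)$.

\begin{lemma}\label{lem:covol}
The function $V$ has the following properties.
\begin{itemize}
\item[(i)] It is non-decreasing in each entry of $\rho$.
\item[(ii)] If $\rho_{k,\ell}=u_kv_\ell$ with $u,v\in\R^n_{>0}$, then $V(\rho)=\prod_k u_kv_k$.
\item[(iii)] $V(\rho)\ge\min_\sigma\prod_k\rho_{k,\sigma(k)}$, where $\sigma$ runs over all permutations.
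\end{itemize}
\end{lemma}

\begin{proof}
Item (i) follows from (M), as $\Gamma_k^+=\{\alpha\in\R^n_{\ge0}:\sum_\ell\alpha_\ell/\rho_{k,\ell}\ge1\}$. In (ii) we have $\Gamma_k=u_kS$ with $S=\conv\{v_1e_1,\dots,v_ne_n\}$, and $\Vol^\circ(S,\dots,S)=v_1\cdots v_n$, so multilinearity gives the formula.

For (iii), reorder the rows so that the minimum is attained at the identity. In the complete directed graph on $\{1,\dots,n\}$, give the edge $k\to\ell$ the weight $\rho_{k,\ell}/\rho_{k,k}$, and give a walk the product of the weights of its edges (the empty walk has weight $1$). Every cycle has weight at least $1$, since otherwise the corresponding cyclic permutation would do better than the identity. Deleting cycles from a walk therefore does not increase its weight, and so the walks starting at $k$ have a least weight $w_k>0$. Placing the edge $k\to\ell$ before a walk starting at $\ell$ shows that $w_k\le(\rho_{k,\ell}/\rho_{k,k})\,w_\ell$, that is,
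\[
\rho_{k,\ell}\ \ge\ (\rho_{k,k}w_k)\,w_\ell^{-1}\qquad\text{for all }k,\ell.
\]
By (i) and (ii), $V(\rho)\ge\prod_k\rho_{k,k}$.
\end{proof}

We can now prove the theorem of Bihan, Dickenstein and Forsg{\aa}rd.

\begin{theorem}\label{th:main}
Suppose that the system~\eqref{eq:F} is convenient and non-degenerate at the origin, where it has multiplicity $\mu$. Then
\[
\mu\ \le\ \min_\sigma\prod_{k=1}^n\rho_{k,\sigma(k)}\ \le\ \Vol^\circ(\Gamma_1,\dots,\Gamma_n)\ \le\ \min\Big(\prod_{k=1}^n s_k,\ \prod_{\ell=1}^n t_\ell\Big).
\]
In particular, $\mu\le(n+m)^n$.
\end{theorem}

\begin{proof}
The restriction of $F_k$ to the $\ell$-th axis is $f_{k,\ell}(x_\ell+1)$, so $\beta_{k,\ell}$ is the order of $f_{k,\ell}$ at $1$. Lemma~\ref{lem:hajos} and Definition~\ref{def:rho} give
\begin{equation}\label{eq:beta}
1\le\beta_{k,\ell}\le\rho_{k,\ell}\le\min(s_k,t_\ell).
\end{equation}
The first inequality of the theorem now follows from Proposition~\ref{prop:key}, and the second is Lemma~\ref{lem:covol}(iii). The third follows from Lemma~\ref{lem:covol}(i) and (ii), on comparing $\rho$ with the matrices $(s_k\cdot1)_{k,\ell}$ and $(1\cdot t_\ell)_{k,\ell}$. Finally, $s_k\le n+m$ for all $k$.
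\end{proof}

\subsection{A better bound in terms of $n$ and $m$}

We have not yet used that the rows of $C$ are linearly independent. As noted in \cite[Remark~3.13]{BDF}, this prevents many equations from vanishing to high order along the same axis. The free choice of $\sigma$ in Proposition~\ref{prop:key} turns that observation into a bound.

\begin{corollary}\label{cor:rising}
Under the hypotheses of Theorem~\ref{th:main},
\[
\mu\le(m+1)(m+2)\cdots(m+n).
\]
\end{corollary}

\begin{proof}
Fix $\ell$ and a non-empty set $K\subset\{1,\dots,n\}$, and let $r=\min_{k\in K}\beta_{k,\ell}$. Applying $(y\frac{d}{dy})^i$ to $f_{k,\ell}$ and setting $y=1$, we get
\[
\sum_{j=0}^{n+m}c_{kj}\,a_{\ell j}^{\,i}=0\qquad\text{for }k\in K,\ 0\le i<r.
\]
The $r\times N$ Vandermonde matrix $(a_{\ell j}^{\,i})$ has rank $r$, because it has $t_\ell+1$ distinct nodes and $r\le t_\ell$ by~\eqref{eq:beta}. Its kernel contains $|K|$ independent rows of $C$. Hence $r\le N-|K|$.

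We now choose distinct indices $k_1,\dots,k_n$ in turn. At the $\ell$-th step, the set $K$ of unused indices has $n-\ell+1$ elements, so it contains some $k_\ell$ with $\beta_{k_\ell,\ell}\le N-|K|=m+\ell$. Apply Proposition~\ref{prop:key} with $\sigma(k_\ell)=\ell$.
\end{proof}

\section{The exact multiplicity of an explicit sparse system}\label{sec:cyclic}

In this section, which is independent of Section~\ref{sec:bounds}, we compute the multiplicity at $\mb 1$ of the system introduced in~\cite{BDF}. For $n,m\ge1$, this system is
\begin{equation}\label{eq:cyclic}
g_{m+1}=\dots=g_{m+n}=0,\qquad\text{where}\quad g_d(x)=\sum_{k=0}^d(-1)^k\binom dk\,x_1^kx_2^{k^2}\cdots x_n^{k^n}.
\end{equation}
Its support consists of $n+m+1$ points on the moment curve.

Define polynomials $p_j\in\C[u_1,\dots,u_n]$ by
\begin{equation}\label{eq:gen}
\exp(u_1z+u_2z^2+\dots+u_nz^n)=\sum_{j\ge0}p_j(u)\,z^j.
\end{equation}
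These are the elementary Schur polynomials. If $u_i$ is given weight $i$, then $p_j$ is weighted homogeneous of degree $j$. The next proof adapts the familiar argument by which a three-term recurrence keeps consecutive Hermite polynomials from sharing a root.

\begin{lemma}\label{lem:schur}
The only common zero of $p_{m+1},\dots,p_{m+n}$ in $\C^n$ is the origin.
\end{lemma}

\begin{proof}
Differentiating~\eqref{eq:gen} in $z$ gives $jp_j=\sum_{i=1}^n iu_i\,p_{j-i}$ for $j\ge n$. At a common zero $u$, it follows by induction that $p_j(u)=0$ for all $j>m$. The function~\eqref{eq:gen} is then a polynomial in $z$ without zeros, hence a constant. Its logarithmic derivative $\sum_i iu_iz^{i-1}$ vanishes, and so $u=\mb 0$.
\end{proof}

\begin{theorem}\label{th:cyclic}
The point $\mb 1$ is an isolated solution of~\eqref{eq:cyclic}, and its multiplicity $\mu$ equals $\binom{n+m}{n}$.
\end{theorem}

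\begin{proof}
Substitute $x_i=e^{u_i}$ and then $u_i=v_i^{\,i}$, and let $\Phi_d(v)$ be the entire function obtained from $g_d$. The first substitution is a local change of coordinates. The second multiplies multiplicities by $n!$, because the ring $\C\{v\}$ of convergent series is free of rank $n!$ over $\C\{u\}$. It thus suffices to show that $\Phi=(\Phi_{m+1},\dots,\Phi_{m+n})$ has an isolated zero at the origin, of multiplicity $D=(m+1)\cdots(m+n)$.

The polynomial $P_j(v)=p_j(v_1,v_2^2,\dots,v_n^n)$ is homogeneous of degree $j$. Setting $z=k$ in~\eqref{eq:gen}, we find
\[
\Phi_d(v)=\sum_{j\ge0}P_j(v)\sum_{k=0}^d(-1)^k\binom dk k^j .
\]
Up to sign, the inner sum is the $d$-th finite difference of $k^j$ at $0$. It vanishes for $j<d$ and equals $(-1)^dd!$ for $j=d$. Hence the family
\[
H_\tau(v)=\big(\tau^{-d}\,\Phi_d(\tau v)\big)_{d=m+1,\dots,m+n}
\]
extends holomorphically to $\tau=0$, with $H_0=((-1)^dd!\,P_d)_d$. By Lemma~\ref{lem:schur}, the homogeneous system $H_0$ vanishes only at the origin, so $\mult_0(H_0)=D$ by B\'ezout's theorem. By (R), for all small $\tau\ne0$ the map $H_\tau$ has $D$ zeros in the unit ball, counted with multiplicity. In other words, $\Phi$ has exactly $D$ zeros in every sufficiently small ball centered at the origin. They must all lie at the origin, and $\mu=D/n!=\binom{n+m}{n}$.
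\end{proof}

\end{document}
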